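\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}

\title{\bf Logarithmic intertwining operators and $A_N(V)$-bimodules:
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that logarithmic intertwining operators correspond
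bijectively to homomorphisms of $A_N(V)$-modules, when the source module and
the contragredient of the target are universal on their level $N$ subspaces.
For $N=0$ this is a theorem of Huang and Yang. For $N\ge 1$ their statement,
which uses all levels up to $N$, is false. We give a counterexample and
determine the image of their map.
\end{abstract}

\section{Introduction}

Computing the space $\V_{W_1W_2}^{W_3}$ of intertwining operators \cite{FHL}
among three modules is a basic problem about a vertex operator algebra $V$.
Frenkel and Zhu \cite{FZ} proposed to reduce it to linear algebra over Zhu's
algebra, by means of a bimodule attached to $W_1$. Li \cite{L1} showed that
additional hypotheses are needed and proved the reduction under them.

Without complete reducibility, intertwining operators may contain logarithms
\cite{M,HLZ}, and a module need not be generated by its lowest weight space.
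Huang and Yang \cite{HY1,HY2} therefore turned to the algebras $A_N(V)$ of
Dong, Li and Mason \cite{DLM2}. They defined a bimodule $A_N(W_1)$ and a map
\begin{equation}\label{rho-intro}
\rho:\V_{W_1W_2}^{W_3}\to
\Hom_{A_N(V)}\bigl(A_N(W_1)\otimes_{A_N(V)}\Omega_N^0(W_2),\,\Omega_N^0(W_3)\bigr),
\end{equation}
where $\Omega_N^0(W)$ is the sum of the levels $G_0(W),\dots,G_N(W)$ of $W$.
Their main result \cite[Theorem 6.6]{HY1} concerns lower-bounded modules on
which the Jordan blocks of $L(0)$ have bounded size. It asserts that $\rho$ is
an isomorphism if $W_1$ is generated by $\Omega^0_N(W_1)$, and $W_2$ and $W_3'$
are the universal modules generated by $G_N(W_2)$ and $G_N(W_3')$.

Our aim is a short proof of this theorem, but the theorem must first be
amended: \emph{as printed, it is false for every $N\ge1$}
(Example \ref{counter}). The target of $\rho$ is a direct sum of $(N+1)^2$
spaces, one for each pair of levels, and an intertwining operator is determined
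by its component in just one of them. Under hypotheses weaker than those of
\cite{HY1}, we prove the following.
\begin{itemize}
\item For every $N$, the map (\ref{rho-intro}) becomes an isomorphism when
$\Omega_N^0$ is replaced by $G_N$ (Theorem \ref{main}). For $N=0$ the
replacement changes nothing.
\item The unmodified map $\rho$ is injective, and its image is cut out by
explicit identities. It is surjective exactly when all the other summands
vanish (Corollary \ref{image}).
\end{itemize}

The plan of the proof is due to Li. He constructed two commuting actions of $V$
on a subspace of $W^*$, the regular representation \cite{L2}, related it to the
bimodules \cite{L3,L4}, and obtained in \cite{L3} a second proof of the
Frenkel--Zhu theorem. We quote none of these results, and we shorten this route
in two places. First, one Laurent polynomial in two variables yields at once
the stability of the subspace, both Jacobi identities and the commutativity of
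the actions. This is an elementary genus-zero form of the double propagation
used by Gui and Zhang \cite{GZ}. Second, we attach $W$ to the point $1$ and
the two actions to $0$ and $\infty$. The comparison with $A_N(W)$ is then a
count of poles. Li attaches $W$ to $\infty$ and needs to deform the actions by
operators $e^{zL(1)}$ for this comparison. The bimodule axioms come as a
by-product, and the combinatorial identities and the auxiliary module
$S_N(V;W_1,W_2)$ of \cite{HY1} are not needed. No result of \cite{HY1} is used.

Other proofs and variants for $N=0$ are in \cite{T,Liu,GLZ}. Dong and Ren
\cite{DR} treat higher $N$ for rational $V$. Huang \cite{H} proved a version
for algebras $A^N(V)$ that include the modes between different levels, and
Corollary \ref{image} is in that spirit.

Section 2 collects the standard facts that we need. Section 3 constructs the
two actions and the bimodule. Section 4 expresses logarithmic intertwining
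operators in terms of these actions. Section 5 contains the main theorem and
the counterexample.

\section{Generalized modules and the algebras $A_N(V)$}

Fix a vertex operator algebra $V$ and $N\in\N$. For a weak $V$-module $M$,
define modes $u(k)$ by
\[
Y(x^{L(0)}u,x)=\sum_{k\in\Z}u(k)x^{-k}.
\]
Thus $u(k)$ lowers weights by $k$. Put $o(u)=u(0)$, and let $\Omega_N(M)$ be
the subspace annihilated by all $u(k)$ with $k>N$. The following consequences
of the Jacobi identity can be found in \cite[Chapter 4]{LL}; for Part 2 see
Proposition 4.5.7 there.

\begin{prop}\label{standard}
Let $M$ be a weak $V$-module.
\begin{enumerate}
\item For $u,v\in V$ there is $K\in\N$ such that, for all $w\in M$,
\[
(x-y)^KY(u,x)Y(v,y)w=(x-y)^KY(v,y)Y(u,x)w,
\]
and the substitution $x=y+z$ turns this series into $z^KY(Y(u,z)v,y)w$.
\item For $w\in M$, any vector $u_1(k_1)\cdots u_r(k_r)w$ equals
$v(k_1+\dots+k_r)w$ for some $v\in V$.
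\end{enumerate}
\end{prop}

For any family of operators $Y(u,x)$ linear in $u$, set
$Y^o(u,x)=Y(e^{xL(1)}(-x^{-2})^{L(0)}u,x^{-1})$. With the involution
$\theta=e^{L(1)}(-1)^{L(0)}$ of $V$, this reads
\begin{equation}\label{opp-modes}
Y^o(x^{L(0)}u,x)=\sum_{k\in\Z}(\theta u)(k)x^{k},
\end{equation}
so $Y^{oo}=Y$. The next statement is the formal computation behind the
construction of contragredient modules \cite[Theorem 5.2.1]{FHL}. It involves
no grading on $M$; see also \cite{L2}.

\begin{prop}\label{opposite}
Let $M$ be a vector space and $Z:V\otimes M\to M((x^{-1}))$ a linear map with
$Z(\one,x)=1$ and
\begin{multline*}
z^{-1}\delta\Bigl(\frac{s-t}{z}\Bigr)Z(v,t)Z(u,s)
-z^{-1}\delta\Bigl(\frac{t-s}{-z}\Bigr)Z(u,s)Z(v,t)\\
=t^{-1}\delta\Bigl(\frac{s-z}{t}\Bigr)Z(Y(u,z)v,t)
\end{multline*}
for all $u,v\in V$. Then $(M,Z^o)$ is a weak $V$-module.
\end{prop}

The algebra $A_N(V)$ is a quotient of $V$ with a product $*_N$. We need only
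the following facts about it.

\begin{thm}[\cite{DLM2}]\label{dlm}
$A_N(V)$ is an associative algebra with identity the class of $\one$, and
$\theta$ induces an anti-automorphism of it. For every weak module $M$, the map
$u\mapsto o(u)$ makes $\Omega_N(M)$ an $A_N(V)$-module.
\end{thm}

A \emph{generalized module} is a weak module $W$ that is the direct sum of the
generalized eigenspaces $W_{[n]}$ of $L(0)$. It is \emph{lower bounded} if the
real parts of its weights are bounded below. In that case, let $h_\mu$ be its
lowest weight in each class $\mu\in\C/\Z$ that contains a weight, and put
\[
G_n(W)=\coprod_\mu W_{[h_\mu+n]},\qquad
\Omega_N^0(W)=\coprod_{n=0}^N G_n(W).
\]
For $n\le N$, the \emph{level} $G_n(W)$ is an $A_N(V)$-submodule of
$\Omega_N(W)$.

We say that $W$ has \emph{finite block sizes} if $L(0)-n$ is nilpotent on
$W_{[n]}$ for each $n$. If $W$ is lower bounded with finite block sizes, then
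so is its contragredient $W'=\coprod_n W_{[n]}^*$, whose vertex operators are
the transposes of the $Y^o(u,x)$. Moreover, $W$ is a submodule of $W''$. By
(\ref{opp-modes}), the transpose of $u(k)$ on $W$ is $(\theta u)(-k)$ on $W'$.

\begin{defn}
A lower-bounded generalized module $W$ is \emph{$N$-universal} if it is
generated by $G_N(W)$ and, for every weak module $M$, every $A_N(V)$-module map
$G_N(W)\to\Omega_N(M)$ extends to a $V$-module map $W\to M$.
\end{defn}

\begin{rema}\label{same}
This is the hypothesis $W\cong S$ of \cite{HY1}, where $S=S_N(G_N(W))$; compare
the module $\bar M_N(G_N(W))$ of \cite{DLM2}. Indeed, $S$ is defined by
generators $G_N(W)$ and relations. Besides the module axioms, the relations say
that $o(u)$ acts on the generators as in $W$, and that the generators are
annihilated by those products of weight-nonincreasing modes which lower the
weight by more than $N$. By Proposition \ref{standard}(2), every
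$A_N(V)$-module map $G_N(W)\to\Omega_N(M)$ respects these relations, so it
extends to $S$. If $W$ is $N$-universal, the two extension properties give
mutually inverse maps between $W$ and $S$. Conversely, if $W\cong S$, then
Proposition \ref{standard}(2) shows that $G_N(S)$ is the space of generators.
So $S$, and hence $W$, is $N$-universal.
\end{rema}

\section{The $A_N(V)$-bimodule of a generalized module}

Fix a generalized module $W$ and let $R=\C[t,t^{-1},(t-1)^{-1}]$. Write
$\iota_0,\iota_1,\iota_\infty$ for Laurent expansion in $t$, $t-1$, $t^{-1}$,
respectively.

Let $D=D(W)$ be the space of $\lambda\in W^*$ with the following property.
For each $u\in V$ there is $m\in\N$ such that, for all $w\in W$,
\[
\lambda(Y(u,t-1)w)=\iota_1\varphi_\lambda(u,w;t)
\]
for a function $\varphi_\lambda(u,w;t)\in R$ with poles of order at most $m$ at
$0$ and at $\infty$. Equivalently, $t^m\lambda(Y(u,t-1)w)$ is a Laurent
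polynomial in $t-1$ of degree at most $2m$. For $p=0,\infty$, define
\[
(Y_p(u,t)\lambda)(w)=\iota_p\varphi_\lambda(u,w;t).
\]
Since $m$ does not depend on $w$, we have $Y_0(u,t)\lambda\in W^*((t))$ and
$Y_\infty(u,t)\lambda\in W^*((t^{-1}))$.

\begin{thm}\label{regular}
The operators $Y_0$ and $Y_\infty$ preserve $D$ and commute with each other.
Both $D^R=(D,Y_0)$ and $D^L=(D,Y_\infty^o)$ are weak $V$-modules.
\end{thm}

\begin{proof}
Let $\lambda\in D$, $u,v\in V$ and $w\in W$. Take $K$ as in
Proposition \ref{standard}(1) and an $m$ that serves for both $u$ and $v$. Put
\begin{align*}
P&=(s-t)^Ks^mt^m\,\lambda(Y(u,s-1)Y(v,t-1)w)\\
 &=(s-t)^Ks^mt^m\,\lambda(Y(v,t-1)Y(u,s-1)w).
\end{align*}
In the first expression, the exponents of $t-1$ are bounded below and those of
$s-1$ are at most $2m+K$. In the second, the roles of $s$ and $t$ are
exchanged. So $P$ is a Laurent polynomial in $s-1$ and $t-1$, of degree at most
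$2m+K$ in each. Let
\[
F(s,t)=\frac{P}{(s-t)^Ks^mt^m}.
\]
A superscript on $\iota$ will indicate the variable being expanded. Expanding
$F$ in one variable at $0$, $1$ or $\infty$ gives coefficients that lie in $R$
as functions of the other. For $p\neq q$ we have
$\iota_q^s\iota_p^tF=\iota_p^t\iota_q^sF$, because $(q,p)$ is not on the
diagonal $s=t$.

Divide the second expression for $P$ by $(s-t)^Ks^mt^m$ in the field
$\C((t-1))((s-1))$. This shows that
$\iota_1^sF=\varphi_\lambda(v,Y(u,s-1)w;t)$. Hence, for $p=0,\infty$,
\[
\iota_1^s\iota_p^tF=\iota_p^t\iota_1^sF=(Y_p(v,t)\lambda)(Y(u,s-1)w).
\]
By the binomial expansion of $(s-t)^{-K}$, the coefficient of $t^j$ in
$\iota_p^tF$ has poles of order at most $2m+K+|j|$ at $s=0,\infty$. This bound
does not depend on $w$. So the coefficients of $Y_p(v,t)\lambda$ lie in $D$,
and $\iota_p^tF=\varphi_{Y_p(v,t)\lambda}(u,w;s)$. From this and its
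counterpart with $(u,s)$ and $(v,t)$ exchanged, we get, for
$p,q\in\{0,\infty\}$,
\begin{equation}\label{products}
(Y_q(u,s)Y_p(v,t)\lambda)(w)=\iota_q^s\iota_p^tF,\qquad
(Y_p(v,t)Y_q(u,s)\lambda)(w)=\iota_p^t\iota_q^sF.
\end{equation}
Taking $p\ne q$ shows that $Y_0$ and $Y_\infty$ commute.

By Proposition \ref{standard}(1), the substitution $s=t+z$ turns $P$ into
\[
z^K(t+z)^mt^m\lambda(Y(Y(u,z)v,t-1)w).
\]
Thus $\iota_0^zF(t+z,t)=\varphi_\lambda(Y(u,z)v,w;t)$, and
\begin{equation}\label{iterate}
(Y_p(Y(u,z)v,t)\lambda)(w)=\iota_p^t\iota_0^zF(t+z,t).
\end{equation}
Now multiply the identity
\[
z^{-1}\delta\Bigl(\frac{s-t}{z}\Bigr)-z^{-1}\delta\Bigl(\frac{t-s}{-z}\Bigr)
=t^{-1}\delta\Bigl(\frac{s-z}{t}\Bigr)
\]
by $z^{-K}$ times the expansion of $P/(s^mt^m)$ at $(p,p)$. By
(\ref{products}) and (\ref{iterate}), the result for $p=0$ is the Jacobi
identity for $Y_0$, and the result for $p=\infty$ is the identity of
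Proposition \ref{opposite} for $Y_\infty$. Finally, $Y_p(\one,t)=1$ because
$\varphi_\lambda(\one,w;t)=\lambda(w)$.
\end{proof}

We mark the modes of these two modules by $R$ and $L$. For homogeneous $u$,
the function $h(t)=t^{\wt u}\varphi_\lambda(u,w;t)$ satisfies, by
(\ref{opp-modes}),
\begin{equation}\label{h}
\iota_0h=\sum_k(u^R(k)\lambda)(w)\,t^{-k},\qquad
\iota_\infty h=\sum_k((\theta u)^L(k)\lambda)(w)\,t^{k}.
\end{equation}

We turn to the bimodule. For $g\in R$ and $n\in\N$, put
\begin{gather*}
u[g]w=\res_x g(1+x)\,Y((1+x)^{L(0)-1}u,x)w,\\
e_n(t)=t^{n+1}\sum_{j=0}^n\binom{-n-1}{j}(t-1)^{-n-1-j}.
\end{gather*}
As in \cite{HY1,HY2}, let $O_N(W)$ be spanned by the vectors
$\res_xx^{-2N-2}Y((1+x)^{L(0)+N}u,x)w$, let $A_N(W)=W/O_N(W)$, and set
\[
u*_Nw=u[e_N(t)]w,\qquad w*_Nu=-u[e_N(t^{-1})]w.
\]
The right action is written in the form given in \cite[Remark 4.5]{HY1}. The
other form given there reduces to this one by the identity
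$(1+x)^{L(-1)+L(0)}=e^{xL(-1)}(1+x)^{L(0)}$ and the substitution $1+x=t^{-1}$.

\begin{lemma}\label{residue}
If $h\in R$ has poles of order at most $n$ at $0$ and $\infty$, then the
constant terms of $\iota_\infty h$ and $\iota_0h$ are, respectively,
\[
\res_{t=1}e_n(t)h(t)\frac{dt}{t}\qquad\text{and}\qquad
-\res_{t=1}e_n(t^{-1})h(t)\frac{dt}{t}.
\]
\end{lemma}

\begin{proof}
The sum in $e_n$ is the beginning of the expansion of $t^{-n-1}$ in powers of
$(t-1)^{-1}$. Hence $e_n=1+O(t^{-n-1})$ at $\infty$, while $e_n=O(t^{n+1})$ at
$0$. The residue theorem gives the first formula, and $t\mapsto t^{-1}$ gives
the second.
\end{proof}

\begin{thm}\label{bimodule}
The annihilator of $O_N(W)$ in $W^*$ is
$D_N=\Omega_N(D^L)\cap\Omega_N(D^R)$. For $\lambda\in D_N$,
\begin{equation}\label{zero-modes}
\lambda(u*_Nw)=(o^L(\theta u)\lambda)(w),\qquad
\lambda(w*_Nu)=(o^R(u)\lambda)(w).
\end{equation}
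The two actions make $A_N(W)$ an $A_N(V)$-bimodule.
\end{thm}

\begin{proof}
For homogeneous $u$, let $c_j(u,w)$ be the coefficient of $x^j$ in
$(1+x)^{\wt u+N}Y(u,x)w$. The vectors $c_{2N+1}(u,w)$ span $O_N(W)$. The
$L(-1)$-derivative property gives
\[
c_j(L(-1)u,w)=(j+1)c_{j+1}(u,w)+(j-\wt u-N)c_j(u,w),
\]
so $O_N(W)$ contains $c_j(u,w)$ for all $j>2N$. Thus $\lambda$ annihilates
$O_N(W)$ if and only if every series $t^{\wt u+N}\lambda(Y(u,t-1)w)$ is a
Laurent polynomial in $t-1$ of degree at most $2N$. This says that
$\lambda\in D$ and that every function $h$ in (\ref{h}) has poles of order at
most $N$ at $0$ and $\infty$, that is, $\lambda\in D_N$. Lemma \ref{residue}
and (\ref{h}) then give (\ref{zero-modes}).

By Theorems \ref{dlm} and \ref{regular}, $o^L$ and $o^R$ are commuting
representations of $A_N(V)$ on $D_N=A_N(W)^*$, and $\theta$ is an
anti-automorphism. By (\ref{zero-modes}), the two actions therefore preserve
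$O_N(W)$ and satisfy the bimodule axioms on the quotient.
\end{proof}

\section{Logarithmic intertwining operators}

From now on, $W_1,W_2,W_3$ are generalized modules, $W_2$ and $W_3$ are lower
bounded, $W_3$ has finite block sizes, and $D=D(W_1)$.

A logarithmic intertwining operator of type $\binom{W_3}{W_1\,W_2}$ is a linear
map $\Y:W_1\otimes W_2\to W_3[\log x]\{x\}$ that satisfies lower truncation,
the Jacobi identity and the $L(-1)$-derivative property \cite{HLZ}. Note that
$\V_{W_1W_2}^{W_3}\subset\V_{W_1W_2}^{W_3''}$. Evaluation at $x=1$ means
replacing $x^n$ by $1$ and $\log x$ by $0$.

Call a bilinear map $\beta:W_3'\times W_2\to D$ a \emph{bihomomorphism} if it
is a module map to $D^L$ in the first variable and to $D^R$ in the second. The
next proposition is a form of the familiar passage from intertwining operators
to three-point functionals; compare \cite{HLZ,L2,A}.

\begin{prop}\label{bihom}
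The formula $\beta_\Y(w_3',w_2)(w_1)=\langle w_3',\Y(w_1,1)w_2\rangle$ defines
a linear isomorphism from $\V_{W_1W_2}^{W_3''}$ onto the space of
bihomomorphisms.
\end{prop}

\begin{proof}
A trilinear form $\Phi$ on $W_3'\times W_1\times W_2$ defines a map
$\Y_\Phi:W_1\otimes W_2\to W_3''[\log x]\{x\}$ by
\[
\langle w_3',\Y_\Phi(w_1,x)w_2\rangle
=\Phi(x^{L(0)}w_3',x^{-L(0)}w_1,x^{-L(0)}w_2).
\]
It is lower truncated because $W_3$ is lower bounded. Any $\Y$ that obeys the
Jacobi identity satisfies
\[
[L(0),\Y(w_1,x)]=\Y(L(0)w_1,x)+x\Y(L(-1)w_1,x).
\]
For such a $\Y$, the $L(-1)$-derivative property therefore says that all the
series
\[
\langle x^{-L(0)}w_3',\Y(x^{L(0)}w_1,x)x^{L(0)}w_2\rangle
\]
have derivative zero. Equivalently, $\Y=\Y_\Phi$ for some $\Phi$, which is then
the value of $\Y$ at $x=1$. It remains to decide when $\Y_\Phi$ obeys the
Jacobi identity.

Since $x^{L(0)}u(k)x^{-L(0)}=x^{-k}u(k)$, the coefficient of
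$x_0^{-l-1}x_1^{-m-1}$ in that identity is $x_2^{l+m+1-\wt u}$ times the same
coefficient at $x_2=1$, taken for the vectors $x_2^{L(0)}w_3'$,
$x_2^{-L(0)}w_1$, $x_2^{-L(0)}w_2$. So we may put $x_2=1$. The identity then
says that
\begin{equation}\label{jacobi}
\res_t(\iota_\infty g)B_\infty=\res_t(\iota_0g)B_0+\res_{t-1}(\iota_1g)B_1
\end{equation}
for all $g=t^m(t-1)^l$, hence for all $g\in R$. Here the residues are formal,
and
\begin{gather*}
B_\infty=\Phi(Y^o(u,t)w_3',w_1,w_2),\qquad B_0=\Phi(w_3',w_1,Y(u,t)w_2),\\
B_1=\Phi(w_3',Y(u,t-1)w_1,w_2).
\end{gather*}

Condition (\ref{jacobi}) holds if and only if $B_p=\iota_p\varphi$ for
$p=0,1,\infty$ and a single $\varphi\in R$. One direction is the residue
theorem. For the other, use partial fractions to subtract the expansions of an
element of $R$, so that $B_0\in\C[[t]]$, $B_1\in\C[[t-1]]$ and
$B_\infty\in t^{-1}\C[[t^{-1}]]$. Taking $g=t^j$, then $t^{-j}$, then
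$(t-1)^{-j}$, with $j\ge0$, gives in turn $B_\infty=0$, $B_0=0$ and $B_1=0$.

The pole orders of $B_0$ and $B_\infty$ are bounded independently of $w_1$. So
the existence of $\varphi$, for all $u,w_3',w_1,w_2$, says exactly that
$\beta(w_3',w_2)=\Phi(w_3',\cdot\,,w_2)$ lies in $D$ and that
\[
Y_0(u,t)\beta(w_3',w_2)=\beta(w_3',Y(u,t)w_2),\qquad
Y_\infty(u,t)\beta(w_3',w_2)=\beta(Y^o(u,t)w_3',w_2).
\]
In other words, $\beta$ is a bihomomorphism.
\end{proof}

For $\Y\in\V_{W_1W_2}^{W_3}$, the vector $\Y(w_1,1)w_2$ lies in
$\prod_n(W_3)_{[n]}$. Let $\pi_i$ be the projection of this product onto
$\overline G_i(W_3)=\prod_\mu(W_3)_{[h_\mu+i]}$, and let
$\pi=\pi_0+\dots+\pi_N$. The map of \cite{HY1} is
\[
\rho(\Y)(w\otimes a)=\pi\,\Y(w,1)a\qquad(w\in W_1,\ a\in\Omega_N^0(W_2)).
\]
Put
\[
H_{ij}=\Hom_{A_N(V)}\bigl(A_N(W_1)\otimes_{A_N(V)}G_j(W_2),\,\overline G_i(W_3)\bigr),
\qquad H=\bigoplus_{i,j=0}^NH_{ij}.
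\]

\begin{rema}
If the weights of $W_3$ meet finitely many classes modulo $\Z$, then
$\overline G_i(W_3)=G_i(W_3)$, and $H$ is the target of (\ref{rho-intro}).
Otherwise the sum over $\mu$ that defines $\rho$ in \cite{HY1} may be infinite,
which is why we use products. If direct sums are preferred, the bijections
below restrict to bijections between the operators and the homomorphisms for
which these sums are finite.
\end{rema}

Given a linear map
$f:W_1\otimes\Omega_N^0(W_2)\to\bigoplus_{i\le N}\overline G_i(W_3)$, define
$\beta_f(a',a)\in W_1^*$ by
\[
\beta_f(a',a)(w)=\langle a',f(w\otimes a)\rangle
\qquad(a'\in\Omega_N^0(W_3'),\ a\in\Omega_N^0(W_2)).
\]
By Theorem \ref{bimodule}, $f$ induces an element of $H$ if and only if
$\beta_f$ takes values in $D_N$ and
\begin{equation}\label{equivariant}
\beta_f(o(u)a',a)=o^L(u)\beta_f(a',a),\qquad
\beta_f(a',o(u)a)=o^R(u)\beta_f(a',a).
\end{equation}
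For $f=\rho(\Y)$, the map $\beta_f$ is a restriction of the bihomomorphism
$\beta_\Y$, so it has these properties. Hence $\rho(\Y)\in H$. We write
$\rho_N(\Y)$ for its component in $H_{NN}$.

\section{The main theorem}

The following lemma is needed only when $W_3$ has infinite-dimensional weight
spaces, so that $W_3''\neq W_3$.

\begin{lemma}\label{bidual}
Suppose that $G_N(W_3')$ generates $W_3'$, and let $Q=W_3''/W_3$. Then $Q'$ is
generated by the spaces $Q_{[h_\mu+N]}^*$, where the $h_\mu$ are the lowest
weights of $W_3$.
\end{lemma}

\begin{proof}
Let $X=(W_3)_{[h_\mu+n]}$ and $U=(W_3)_{[h_\mu+N]}$. Let $v_1,v_2,\dots$ span
$V$, and put
\[
T_r=(v_1(n-N),\dots,v_r(n-N)):X\to U^r.
\]
By the hypothesis and Proposition \ref{standard}(2), $X^*$ is the union of the
images of the $T_r^*$. So every functional on $X$ vanishes on some $\ker T_r$,
and these decreasing kernels have intersection $0$.

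If none of the kernels were $0$, we could choose $r_1<r_2<\cdots$ and vectors
$x_i\in\ker T_{r_i}\setminus\ker T_{r_{i+1}}$. These are linearly independent,
and a functional equal to $1$ on all of them would vanish on no $\ker T_r$.
Hence some $T_r$ is injective. An injection of vector spaces splits, so $T_r$
also induces an injection $X^{**}/X\to(U^{**}/U)^r$. Its transpose is
surjective, which proves the lemma.
\end{proof}

\begin{thm}\label{main}
Let $W_1$ be a generalized $V$-module, and let $W_2$ and $W_3$ be lower-bounded
generalized $V$-modules, $W_3$ having finite block sizes. If $W_2$ and $W_3'$
are $N$-universal, then
\[
\rho_N:\V_{W_1W_2}^{W_3}\to
\Hom_{A_N(V)}\bigl(A_N(W_1)\otimes_{A_N(V)}G_N(W_2),\,\overline G_N(W_3)\bigr)
\]
is a linear isomorphism.
\end{thm}

\begin{proof}
A bihomomorphism is determined by its values on generators, so $\rho_N$ is
injective by Proposition \ref{bihom}.

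Let $f\in H_{NN}$ and $a'\in G_N(W_3')$. By (\ref{equivariant}) and the
universality of $W_2$, the map $\beta_f(a',\cdot):G_N(W_2)\to\Omega_N(D^R)$
extends uniquely to a module map $\gamma(a'):W_2\to D^R$. The map $\gamma$ is
linear, and
\[
o^L(u)\gamma(a')=\gamma(o(u)a'),\qquad u^L(k)\gamma(a')=0\quad(k>N).
\]
Indeed, by Theorem \ref{regular}, each of these is an equation between module
maps $W_2\to D^R$, and it holds on $G_N(W_2)$.

Thus, for each $w_2\in W_2$, the map $a'\mapsto\gamma(a')w_2$ is an
$A_N(V)$-module map $G_N(W_3')\to\Omega_N(D^L)$. By the universality of $W_3'$,
it extends uniquely to a module map $\beta(\cdot,w_2):W_3'\to D^L$. Comparing
on generators again shows that $\beta$ is linear in $w_2$ and that
$\beta(\cdot,u(k)w_2)=u^R(k)\beta(\cdot,w_2)$. So $\beta$ is a bihomomorphism.
Proposition \ref{bihom} now gives $\Y\in\V_{W_1W_2}^{W_3''}$ with
\[
\pi_N\Y(w,1)a=f(w\otimes a)\qquad(w\in W_1,\ a\in G_N(W_2)).
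\]

It remains to show that $\Y$ takes values in $W_3$. Compose $\Y$ with the
projection onto $Q=W_3''/W_3$. Since $f$ takes values in $\overline G_N(W_3)$,
the bihomomorphism $Q'\times W_2\to D$ of the composite vanishes on
$Q_{[h_\mu+N]}^*\times G_N(W_2)$ for every $\mu$. By Lemma \ref{bidual} it
vanishes identically, so the composite is $0$. Hence $\Y\in\V_{W_1W_2}^{W_3}$
and $\rho_N(\Y)=f$.
\end{proof}

We can now say exactly how much of \cite[Theorem 6.6]{HY1} holds.

\begin{cor}\label{image}
Under the hypotheses of Theorem \ref{main}, $\rho:\V_{W_1W_2}^{W_3}\to H$ is
injective.
\begin{enumerate}
\item It is an isomorphism if and only if $H_{ij}=0$ for all $(i,j)\ne(N,N)$.
In particular, it is an isomorphism when $N=0$.
\item Its image consists of those $f\in H$ that satisfy
\begin{align}
f\bigl(u[t^{-k}e_{2N}(t)]w\otimes a\bigr)&=\pi\,u(-k)f(w\otimes a),\label{extra1}\\
f\bigl(u[t^{k}e_{2N}(t^{-1})]w\otimes a\bigr)&=-f(w\otimes u(k)a)\label{extra2}
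\end{align}
for $1\le k\le N$, $u\in V$, $w\in W_1$ and $a\in\Omega_N^0(W_2)$.
\end{enumerate}
\end{cor}

\begin{proof}
The composite of $\rho$ with the projection $H\to H_{NN}$ is bijective. This
gives injectivity and Part 1.

Let $\lambda=\beta_\Y(a',a)\in D_N$, where $a'\in\Omega_N^0(W_3')$. The
function $h$ in (\ref{h}) has the expansions
\[
\iota_\infty h=\sum_k\langle a',u(-k)\Y(w,1)a\rangle t^k,\qquad
\iota_0h=\sum_k\langle a',\Y(w,1)u(k)a\rangle t^{-k}.
\]
Lemma \ref{residue} with $n=2N$, applied to $t^{-k}h$ and $t^kh$, shows that
$\rho(\Y)$ satisfies (\ref{extra1}) and (\ref{extra2}).

Conversely, let $f\in H$ satisfy them. After subtracting an element of the
image, we may assume that its component in $H_{NN}$ is $0$. By
Proposition \ref{standard}(2), the modes $u(k)$ applied to level $N$ span level
$N-k$, both in $W_2$ and in $W_3'$. So (\ref{extra2}) gives $\pi_Nf=0$. Then
(\ref{extra1}) gives $u(-k)\pi_{N-k}f=0$ for all $u$. Hence the values of
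$\pi_{N-k}f$ are orthogonal to $G_{N-k}(W_3')$, and $f=0$.
\end{proof}

Finally, we show that $\rho$ need not be surjective.

\begin{exam}\label{counter}
Let $N\ge1$, and let $V$ be the vertex operator algebra of the $E_8$ lattice.
Every weak $V$-module is a direct sum of copies of the irreducible module $V$
\cite{D,DLM1}. In particular, $V'\cong V$. Also $G_N(V)=V_{(N)}\ne0$.

The module $V$ is $N$-universal. It is generated by $V_{(N)}$, being
irreducible. Given an $A_N(V)$-module map $\phi:V_{(N)}\to\Omega_N(M)$, let $E$
be the submodule of $V\oplus M$ generated by the graph of $\phi$. By
Proposition \ref{standard}(2), the weight $N$ subspace of $E$ is that graph.
Its dimension is $\dim V_{(N)}$, so $E$ is a single copy of $V$. Thus the
projection $E\to V$ is an isomorphism, and $E$ is the graph of a module map
extending $\phi$. By Remark \ref{same}, the modules $W_1=W_2=W_3=V$ satisfy all
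the hypotheses of Theorem 6.6 and Corollary 6.7 of \cite{HY1}.

For any $\Y\in\V_{VV}^V$, the operator $\Y(\one,x)$ is independent of $x$ and
commutes with all vertex operators, so it is a scalar. Hence
$a\mapsto\rho(\Y)(\one\otimes a)$ is a scalar operator on $\Omega_N^0(V)$. On
the other hand, the projection $\pi_0$ of $\Omega_N^0(V)$ onto $\C\one$ is an
$A_N(V)$-module map. So $f=\rho(Y_V)\circ(1\otimes\pi_0)$ belongs to $H$. But
$f(\one\otimes a)=\pi_0a$, which is not a scalar operator. Therefore $f$ is not
in the image of $\rho$.
\end{exam}

\begin{rema}
The operator $\Y^f$ constructed in the proof of \cite[Theorem 6.6]{HY1} depends
only on the restriction of $f$ to $A_N(W_1)\otimes G_N(W_2)$. For the map $f$
of Example \ref{counter} this restriction is $0$, so the concluding assertion
$\rho(\Y^f)=f$ of that proof fails.
\end{rema}

\end{document}
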